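# Andrews–Gordon type identities and $Z$-monomial bases for all level 2 standard modules of $A^{(2)}_{2\ell-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takigiku and Tsuchioka, and then Wang, proved Andrews–Gordon type identities for about two thirds of the level 2 principal characters of $A^{(2)}_{2\ell-1}$. We give manifestly positive identities, with the same quadratic forms, for every $\ell\ge3$ and every level 2 weight. We also lift the identities to the modules. We construct an explicit $Z$-monomial basis of every level 2 vacuum space and compute its character refined by the length of monomials.

## 1. Introduction

Write $\langle n\rangle=(q^2;q^2)_n$ and fix $\ell\ge3$. Up to the diagram automorphism, the level 2 dominant weights of $A^{(2)}_{2\ell-1}$ are
$$\Lambda'_0=2\Lambda_0,\qquad \Lambda'_1=\Lambda_0+\Lambda_1,\qquad \Lambda'_c=\Lambda_c\quad(2\le c\le\ell).$$
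Let $\Omega(c)$ be the vacuum space of the standard module $V(\Lambda'_c)$ for the principal Heisenberg subalgebra. Put $\theta(a)=(q^a,q^{2\ell+2-a};q^{2\ell+2})_\infty$. The graded dimension of $\Omega(c)$ is the principal character [I, TT]
$$\chi_0=\frac{(q^{2\ell+2};q^{2\ell+2})_\infty}{\langle\infty\rangle},\qquad \chi_c=\chi_0\,\frac{\theta(2c)}{\theta(c)}\quad(1\le c\le \ell).\tag{1}$$

The formula for $c=0$ follows from the others by Lepowsky's numerator formula. Up to a factor independent of $c$, that formula gives $\prod_a\theta(a)\prod_{a>b}\theta(a-b)\theta(a+b)$, with $a,b\in\{1,\dots,\ell+1\}\setminus\{\ell+1-c\}$. After cancelling a common factor, this is $\theta(2c)/\theta(c)$ for $c\geq1$ and $1$ for $c=0$.

### 1.1 Previously known results

**Sum sides.** Takigiku and Tsuchioka [TT, Theorem 1.2] expressed $\chi_c$ as an Andrews–Gordon type series for $\ell\in\{3n,3n+1\}$ and $c\ge n$. They conjectured a formula for $\ell=3n+2$ and $c\ge n+2$, which Wang [Wa] proved. Wang also proved identities with alternating signs for $\ell=7$ and odd $c$.

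When $3\nmid\ell+1$, the series $\chi_c$ is also a combination of characters of the Virasoro minimal model $M(3,2\ell+2)$. In that setting, sums of the same shape and range as those of [TT] were conjectured by Bytsko and proved by Feigin, Foda and Welsh [FFW]. Jacob and Mathieu [JM], building on [FJM], recovered them in that range by counting sequences satisfying (2) below; see also [F1]. Welsh [We] gives an algorithm that writes any single minimal model character as a sum of fermionic forms.

**Bases.** To my knowledge, explicit $Z$-monomial bases of $\Omega(c)$ were known only for $\ell\le5$. They are due to Kanade [Ka] for $\ell=3$, Bos and Misra [BM] for $\ell=4$, and Ito [I] for $\ell=3,4,5$ and odd $c$. For general $\ell$ and odd $c$, Ito gave a spanning set.

### 1.2 Results

Put
$$m=\lceil \ell/3\rceil,\qquad \eta=\ell+1-3m\in\{1,0,-1\},\qquad d=\begin{cases}2m-1&(\eta=1),\\ 2m-2&(\eta=0,-1).\end{cases}$$
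For nonnegative integers $I,j_1,\dots,j_d$, put $J_t=j_t+\dots+j_d$, $N_t=I+2J_t$, and
$$E_r=2\sum_{t=1}^dJ_t(J_t+I)+(2m-r)I+2\sum_{r\le t\le d}J_t .$$
If $\eta=\pm1$, set $I=i$ and
$$S_r(x)=\sum_{i,j_1,\dots,j_d\ge0}\frac{q^{mi^2+E_r}\,x^{N_1}}{\langle i\rangle\langle j_1\rangle\cdots\langle j_d\rangle}.$$
If $\eta=0$, set $I=i+3u+3v$ and
$$S_r(x)=\sum_{i,u,v,j_1,\dots,j_d\ge0}\frac{q^{(m-1)I^2+2ij_d+E_r+L_r}\,x^{N_1}}{\langle i\rangle(q^6;q^6)_u(q^6;q^6)_v\langle j_1\rangle\cdots\langle j_d\rangle},$$
where $L_r=i-u+v$ for $r<2m$ and $L_{2m}=i+u+5v$.

The quadratic forms are exactly those of [TT]. We write $S_r(x;f)$ for $S_r(x)$ with the factor $f$ inserted in the summand.

**Theorem 1.** For every $\ell\ge3$:

1. $\chi_c=S_{\ell+1-c}(1;q^{\eta I})$ for $m\le c\le\ell$, and also for $c=m-1$ if $\eta=-1$.
2. $\chi_c=S_{m+c}(1)+q^cS_{m-c}(1)$ for $1\le c<m$.
3. $\chi_0=S_m(1)$.

For example, $\ell=6$, $c=1$ gives the product of Nandi's second identity, the one not reached in [TT]:
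$$\sum_{i,j_1,j_2,j_3\ge0}\frac{q^{2i^2+2\sum_tJ_t(J_t+i)}\left(q^{i+2j_3}+q^{1+3i+2j_1+4j_2+6j_3}\right)}{\langle i\rangle\langle j_1\rangle\langle j_2\rangle\langle j_3\rangle}=\frac1{(q,q^4,q^6,q^8,q^{10},q^{13};q^{14})_\infty}.$$

Call a sequence $\lambda=(\lambda_1,\dots,\lambda_N)$, $N\ge0$, of integers congruent to $c$ modulo 2 *admissible* if
$$\lambda_1\ge c,\qquad\lambda_2\ge2-c,\qquad\lambda_{i+1}\ge\lambda_i-(2\ell-4),\qquad\lambda_{i+2}\ge\lambda_i+2,\tag{2}$$
whenever the entries exist. Put $|\lambda|=\sum_i\lambda_i$.

Let $Z_j$ be the Lepowsky–Wilson operators attached to the middle simple root of $A_{2\ell-1}$ (see §4). Put $Z[\lambda]=Z_{-\lambda_N}\cdots Z_{-\lambda_1}$, and let $w$ be a highest weight vector of $V(\Lambda'_c)$.

**Theorem 2.** Let $\ell\geq3$. For $1\le c\le\ell$, the vectors $Z[\lambda]w$ with $\lambda$ admissible form a basis of $\Omega(c)$. For $c=0$, those with $\lambda$ admissible of even length form a basis.

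For $c\ge1$, let $\Omega_n^{\le N}$ be the span of all $Z[\lambda]w$ with $|\lambda|=n$ and length at most $N$. Define
$$\chi_c(x)=\sum_{N,n}\dim\big(\Omega_n^{\le N}/\Omega_n^{\le N-1}\big)\,x^Nq^n.$$

**Theorem 3.** In the range of Theorem 1(1), we have $\chi_c(x)=S_{\ell+1-c}(x;q^{\eta I})$. For $1\le c<m$,
$$\chi_c(x)=S_{m+c}(x)+xq^c\sum_{k=1}^{m-c}S_{m-c+1}\Big(x;\,q^{N_k+2\sum_{t<k}(N_t+1)}\Big).\tag{3}$$

### 1.3 What is new

Theorem 1(1) is the theorem of [TT] when $\eta=\pm1$, and Wang's theorem when $\eta=0$ and $c>m$. The rest of Theorem 1 covers every weight those papers omit. The price is that part (2) uses two series rather than one.

Some of these additional cases overlap with earlier work. For $\ell=5$, a reduction of $c=1$ to $c=3,5$ appears in [KR]. For $3\nmid\ell+1$, the existence of some positive expansion follows from [We]. There the contribution of Theorem 1 is the uniform closed form, and I claim no priority for part (3) in that case (cf. [FFW]).

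Theorems 2 and 3 strengthen the character identities to statements about the modules, in all ranks and for all weights. They do not follow from the Virasoro results, which concern different operators and exclude $3\mid\ell+1$. For $\ell=6$, our basis differs from the one indexed by Nandi's partitions that is expected in [I, TT]; that expectation is not addressed here.

Section 2 uses a form of the Bailey lattice [AAB], and its counting result is related to the hook-difference theorem of [A+]. The use of vanishing conditions on symmetric polynomials in §4 is inspired by [FJM, F2].

## 2. Counting admissible sequences

We work with power series in $x$ whose coefficients are Laurent series in $q^{1/2}$.

Let $Df(x)=f(xq)$. Let $Tf$ be obtained by dividing $f$ by $(x^2;q^2)_\infty$ and then multiplying the coefficient of $x^N$ by $q^{N^2/2}$. Thus
$$Tx^I=\sum_{j\ge0}\frac{q^{(I+2j)^2/2}\,x^{I+2j}}{\langle j\rangle}.$$
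For a function $\varphi(\mu)$ of $\mu\in\mathbb Z$, put
$$G[\varphi](x)=\sum_{a,b\ge0}\varphi(a-b)\frac{q^{2ab}x^{a+b}}{\langle a\rangle\langle b\rangle}.$$

**Lemma 4.**

- (a) $G[\varphi(-\mu)]=G[\varphi]$. In particular, $G[\varphi]=0$ if $\varphi$ is odd.
- (b) $G[q^\mu\varphi(\mu)]-DG[\varphi]=x\,DG[q^{2\mu-1}\varphi(\mu-1)]$.
- (c) $G[q^{\mu^2/2}\varphi(\mu)]=TG[\varphi]$.
- (d) If $\varphi(\mu)\to0$ $q$-adically as $|\mu|\to\infty$, then $G[\varphi](1)=\langle\infty\rangle^{-1}\sum_\mu\varphi(\mu)$.

*Proof.* For (a), exchange $a$ and $b$.

For (b), the left summand contains the factor $q^{a-b}-q^{a+b}=q^{a-b}(1-q^{2b})$. Cancel $1-q^{2b}$, replace $b$ by $b+1$, and use $2a=(a+b)+(a-b)$.

Part (c) follows from $(a+b)^2/2=(a-b)^2/2+2ab$ and the limiting $q$-Chu–Vandermonde sum
$$\sum_{j=0}^{\min(a,b)}\frac{q^{2(a-j)(b-j)}}{\langle j\rangle\langle a-j\rangle\langle b-j\rangle}=\frac1{\langle a\rangle\langle b\rangle}.$$

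Part (d) is the Durfee rectangle identity $\sum_{a-b=\mu}q^{2ab}/(\langle a\rangle\langle b\rangle)=1/\langle\infty\rangle$. ∎

**Lemma 5.** Let $A$ be an odd function on $\mathbb Z$, and put $H_{k,s}=G[A(\mu+1)q^{k\mu(\mu+2)/2-s\mu}]$. Then $H_{k,1}=DH_{k,2}$. If $H_{k,2}=\sum_I\Phi_Ix^I$, then for any $d\ge1$ and $1\le s\le d+2$,
$$H_{k+d,s}=\sum_{I,j_1,\dots,j_d\geq0}\Phi_I\,\frac{q^{dI^2/2+2\sum_tJ_t(J_t+I)+(d+2-s)I+2\sum_{t\ge s}J_t}}{\langle j_1\rangle\cdots\langle j_d\rangle}\,x^{N_1}.\tag{4}$$

*Proof.* Apply Lemma 4(b) to the function defining $H_{k,2}$. The function on the right is $A(\mu)q^{k(\mu^2-1)/2+1}$, which is odd. Hence $H_{k,1}=DH_{k,2}$.

Lemma 4(c) gives $H_{k+1,s+1}=TH_{k,s}$. Therefore
$$H_{k+d,s}=T^{s-1}(DT)^{d+1-s}DH_{k,2}\quad(s\le d+1),\qquad H_{k+d,d+2}=T^dH_{k,2}.$$
The operators $T$ contribute $q^{\sum_tN_t^2/2}/\prod_t\langle j_t\rangle$. For $s\le d+1$, the operators $D$ contribute $q^{I+N_s+\dots+N_d}$. Substituting $N_t=I+2J_t$ gives (4). ∎

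Now let $P\ge4$ be any integer, let $1\le s\le P-2$, and put $c=P/2-s$. Let $F^P_s(x)=\sum x^Nq^{|\lambda|}$, summed over all sequences $(\lambda_1,\dots,\lambda_N)$ with
$$\lambda_i\in(-1)^{i-1}c+2\mathbb Z,\quad\lambda_1\ge c,\quad\lambda_2\ge2-c,\quad\lambda_{i+1}\ge\lambda_i-(P-6),\quad\lambda_{i+2}\ge\lambda_i+2 .$$
For $P=2\ell+2$ these are the admissible sequences.

Let $\sigma(\mu)=1,1,0,-1,-1,0$ for $\mu\equiv0,1,2,3,4,5\pmod 6$, respectively. Then $\sigma(1-\mu)=\sigma(\mu)$, and $\sigma(\mu-1)$ is an odd function of $\mu$. Put
$$\psi^P_s(\mu)=\sigma(\mu)\,q^{P\mu(\mu-1)/6+c\mu}=\sigma(\mu)\,q^{P\mu(\mu+2)/6-s\mu}.$$
Then $G[\psi_s^{P+3k}]$ is the series $H_{k,s}$ of Lemma 5 for $A(\mu)=\sigma(\mu-1)q^{P(\mu^2-1)/6}$.

**Proposition 6.** $F^P_s=G[\psi^P_s]$.

*Proof.* We show that both families satisfy
$$f_1=Df_2,\qquad f_s=Df_{s-1}+xq^{c}Df_{P-1-s}\quad(2\le s\le P-2),\qquad f_s(0)=1.\tag{5}$$
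This system has at most one solution. Indeed, suppose the coefficients of $x^{N-1}$ are known. The equations for $f_1$ and $f_2$ determine $(1-q^{2N})[x^N]f_2$, and then (5) determines every $[x^N]f_s$.

*The series $F_s^P$.* Let $s\ge2$. If $\lambda$ is empty or $\lambda_1\ge c+2$, subtract 1 from every entry. This is a bijection onto the sequences with parameter $c+1$, and it contributes $DF^P_{s-1}$.

If $\lambda_1=c$, the conditions involving $\lambda_1$ or $c$ reduce to $\lambda_2\ge2-c$ and $\lambda_3\ge c+2$, because $2-c\ge c-(P-6)$. Delete $\lambda_1$ and subtract 1 from the other entries. This is a bijection onto the sequences with parameter $1-c$, and it contributes $xq^cDF^P_{P-1-s}$.

For $s=1$, the conditions force $\lambda_2\ge c-(P-6)=4-c$. Subtracting 1 from all entries therefore gives $F^P_1=DF^P_2$.

*The series $G[\psi_s^P]$.* The first equation of (5) is part of Lemma 5. For the second, apply Lemma 4(a),(b) to $\varphi(\mu)=\psi^P_{s-1}(-\mu)$, noting that
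$$q^\mu\varphi(\mu)=\psi^P_s(-\mu),\qquad q^{2\mu-1}\varphi(\mu-1)=q^c\,\psi^P_{P-1-s}(\mu).$$
The constant terms are 1. ∎

From now on, write $F_c=F^{2\ell+2}_{\ell+1-c}$ for $0\le c\le\ell$. The quintuple product identity states that
$$\sum_\mu\sigma(\mu)\,p^{\mu(\mu-1)/6}y^\mu=(p,-y,-p/y;p)_\infty(py^2,p/y^2;p^2)_\infty .$$
Take $p=q^{2\ell+2}$ and $y=q^c$. Then Proposition 6, Lemma 4(d) and (1) give
$$F_c(1)=\chi_c\quad(c\ge1),\qquad F_0(1)=2\chi_0.\tag{6}$$

In $G[\varphi]$, the exponent of $x$ has the same parity as $\mu$. For $c=0$, the map $\mu\mapsto1-\mu$ preserves $\psi^{2\ell+2}_{\ell+1}$ and reverses parity. Hence, for $c=0$, the admissible sequences of even length have generating function $\chi_0$.

## 3. The sum sides

In this section we prove Theorem 1, and we prove the formulas of Theorem 3 with $F_c(x)$ in place of $\chi_c(x)$.

### 3.1 The single series

For $s=2$ and $P=4,5$, the defining conditions reduce to $\lambda_1\in c+2\mathbb Z_{\ge0}$ and $\lambda_{i+1}-\lambda_i\in6-P+2\mathbb Z_{\ge0}$. For $s=2$ and $P=6$, they describe partitions into odd parts, each occurring at most twice. Hence
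$$F^4_2=\sum_I\frac{q^{I^2-I}x^I}{\langle I\rangle},\qquad F^5_2=\sum_I\frac{q^{I^2/2}x^I}{\langle I\rangle},\qquad F^6_2=\frac{(q^3x^3;q^6)_\infty}{(qx;q^2)_\infty}.$$
We have $2\ell+2=P_0+3d$, where $P_0=5,6,4$ for $\eta=1,0,-1$ respectively. So $F^{2\ell+2}_s$ is given by (4) with initial series $\sum\Phi_Ix^I=F_2^{P_0}$. We claim that
$$F^{2\ell+2}_s(x)=S_s(x;q^{\eta I})\qquad(1\le s\le d+2).\tag{7}$$
For $\eta=\pm1$, this is direct substitution in (4).

Let $\eta=0$. The first operator $T$ in the proof of Lemma 5 acts on $DF^6_2$ if $s<2m$, and on $F^6_2$ if $s=2m$. It begins by dividing by $(x^2;q^2)_\infty$. Euler's identity and the $q$-binomial theorem give
$$\sum_{i,j\ge0}\frac{q^{2ij}z^ix^{2j}}{\langle i\rangle\langle j\rangle}=\frac{(zx^2;q^2)_\infty}{(z,x^2;q^2)_\infty}.$$
Take $z=q^2x$ and divide by $(q^2x^3,q^4x^3;q^6)_\infty$. Alternatively, take $z=qx$ and divide by $(qx^3,q^5x^3;q^6)_\infty$. With $I=i+3u+3v$, we obtain
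$$\frac{DF^6_2}{(x^2;q^2)_\infty}=\sum_{i,u,v,j\ge0}\frac{q^{2ij+I+(i-u+v)}\,x^{I+2j}}{\langle i\rangle\langle j\rangle(q^6;q^6)_u(q^6;q^6)_v},$$
$$\frac{F^6_2}{(x^2;q^2)_\infty}=\sum_{i,u,v,j\ge0}\frac{q^{2ij+(i+u+5v)}\,x^{I+2j}}{\langle i\rangle\langle j\rangle(q^6;q^6)_u(q^6;q^6)_v}.$$
Set $j=j_d$ and carry out the remaining operations as in Lemma 5. This gives (7).

Equation (7) is the first formula of Theorem 3 for $F_c$. Together with (6), it proves Theorem 1(1).

### 3.2 The remaining weights

The idea is summation by parts in the quintuple product. Define $\Pi$ on $\mathbb Z$ by
$$\Pi(0)=0,\qquad\Pi(\mu)-\Pi(\mu-1)=\pi(\mu):=\sigma(\mu)q^{\eta\mu(\mu-1)/3}.$$
Since $\pi(1-\mu)=\pi(\mu)$, the function $\Pi$ is odd. Thus Lemma 5 applies to
$$Y_{k,r}=G\big[\Pi(\mu+1)q^{k\mu(\mu+2)/2-r\mu}\big].$$
By Lemma 4(a),
$$Y_{k,k}=G\big[(\Pi(\mu+1)-\Pi(\mu))q^{k\mu^2/2}\big]=G\big[\pi(\mu)q^{k\mu^2/2}\big]=G\big[\psi^{3k+2\eta}_{k+\eta}\big].$$
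Proposition 6 now gives the initial series:

- For $\eta=1$, we have $Y_{1,1}=F^5_2$, so $Y_{1,2}=D^{-1}F^5_2$.
- For $\eta=0$, we have $Y_{2,2}=F^6_2$.
- For $\eta=-1$, we have $Y_{2,2}=F^4_1=DF^4_2$.

In every case $Y_{2m-d,2}=D^{-\eta}F^{P_0}_2$. The computation of §3.1 therefore yields
$$Y_{2m,r}(x)=S_r(x)\qquad(1\le r\le2m).\tag{8}$$

Let $0\le c<m$ and $r=m-c$. Then
$$\psi^{2\ell+2}_{\ell+1-c}(\mu)=\pi(\mu)\,q^{m\mu^2-r\mu}=\big(\Pi(1-\mu)+\Pi(\mu)\big)q^{m\mu^2-r\mu}.$$
Apply $G$, replacing $\mu$ by $-\mu$ in the first term. By (8),
$$F_c(x)=S_{m+c}(x)+U(x),\qquad U=G\big[\Pi(\mu)q^{m\mu^2-r\mu}\big].\tag{9}$$

The $q$-adic valuation of $\Pi(\mu)$ is at least $-\mu^2/3$, so Lemma 4(d) applies. It shows that the shift $\mu\to\mu+1$ does not change $U(1)$. Hence
$$U(1)=q^cY_{2m,r}(1)=q^cS_{m-c}(1).$$
With (6) and (9), this proves parts (2) and (3) of Theorem 1. ∎

It remains to prove (3) for $F_c$. Let $1\le c<m$, so that $r<d$ and $r+2<2m$. Apply Lemma 4(b) to the function defining $Y_{2m,r+2}$. This gives
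$$S_{r+1}(x)-S_{r+2}(xq)=xq^{1-c}\,U(xq).$$
Replace $x$ by $x/q$ and use $E_{r+2}=E_{r+1}-N_{r+1}$. Then
$$U(x)=\frac{q^c}{x}\,S_{r+1}\big(x;\,q^{-N_1}-q^{-N_{r+1}}\big)=\frac{q^c}{x}\sum_{k=1}^rS_{r+1}\big(x;\,q^{-N_k}(1-q^{2j_k})\big).$$

In the $k$-th term, cancel $1-q^{2j_k}$ and replace $j_k$ by $j_k+1$. This increases $N_1,\dots,N_k$ by 2, increases $E_{r+1}$ by $2\sum_{t\le k}(N_t+1)$, and leaves $j_d$ unchanged. The $k$-th series becomes
$$x^2S_{r+1}\big(x;q^{N_k+2\sum_{t<k}(N_t+1)}\big).$$
Substituting in (9) gives (3) for $F_c$. ∎

## 4. The bases

### 4.1 The principal realization

We use the principal realization of [Fi], as recalled in [I, §2]. Put $h=2\ell-1$, and let $\omega$ be a primitive $2h$-th root of unity.

Let $\mathfrak a$ be the Cartan subalgebra of $\mathfrak{sl}_{2\ell}$, with roots $\varepsilon_i-\varepsilon_j$ of square length 2. The twisted Coxeter automorphism $\nu$ has order $2h$. The map $-\nu$ fixes $\varepsilon_{\ell+1}$ and permutes the other $h$ coordinates cyclically. The automorphism $\nu$ lifts to $\mathfrak{sl}_{2\ell}$, with $\nu x_\gamma=x_{\nu\gamma}$ for suitable root vectors $x_\gamma$.

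A subscript $(j)$ denotes projection to the $\omega^j$-eigenspace of $\nu$. Define
$$\mathfrak g=\bigoplus_{j\in\mathbb Z}(\mathfrak{sl}_{2\ell})_{(j)}\otimes t^j\oplus\mathbb CK,\qquad[x\otimes t^i,y\otimes t^j]=[x,y]\otimes t^{i+j}+\frac{i}{2h}\delta_{i+j,0}(x,y)K.$$
This is the derived Kac–Moody algebra of type $A^{(2)}_{2\ell-1}$. The degree in $t$ is its principal grading, and $K$ acts as the level. Write $e_i,f_i,\alpha_i^\vee$ $(0\le i\le\ell)$ for its Chevalley generators and $\alpha_i$ for its simple roots.

Let $\beta=\varepsilon_\ell-\varepsilon_{\ell+1}$. Its $\nu$-orbit consists of the $2h$ roots involving $\varepsilon_{\ell+1}$. The product $(\nu^r\beta,\beta)$ equals $2(-1)^r$ if $h\mid r$, and $(-1)^r$ otherwise. Put
$$a_j=2h\,\beta_{(j)}\otimes t^j\ \ (j\text{ odd}),\qquad X_j=(x_\beta)_{(j)}\otimes t^j,\qquad X(z)=\sum_{j\in\mathbb Z}X_jz^{-j}.$$
The $a_j$ and $K$ span the principal Heisenberg subalgebra $\mathfrak s$, and
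$$[a_j,a_{-j}]=j\rho_jK,\qquad[a_j,X(z)]=\rho_jz^jX(z).$$
Here, for odd $j$,
$$\rho_j=\sum_{r=0}^{2h-1}\omega^{-rj}(\nu^r\beta,\beta)=\begin{cases}2+2h&(h\mid j),\\2&(h\nmid j).\end{cases}$$

On a level $k$ standard module, define
$$Z(z)=\sum_{j\in\mathbb Z}Z_jz^{-j}=\exp\Big(-\sum_j\frac{a_{-j}z^j}{kj}\Big)\,X(z)\,\exp\Big(\sum_j\frac{a_jz^{-j}}{kj}\Big).\tag{10}$$
Sums inside exponentials always run over positive odd $j$. The $Z_j$ commute with $\mathfrak s$.

We use three standard facts.

- **(L1)** A standard module of positive level equals $U(\mathfrak s_-)\otimes\Omega$, where $\Omega$ is its vacuum space [LW].
- **(L2)** The level one modules $V(\Lambda_0)$ and $V(\Lambda_1)$ are irreducible under $\mathfrak s$ [KKLW].
- **(L3)** Suppose that $\Lambda,\Lambda'$ are dominant, that $\Lambda''$ is Weyl conjugate to $\Lambda'$, and that $\Lambda+\Lambda''$ is dominant. Then $V(\Lambda+\Lambda'')\subset V(\Lambda)\otimes V(\Lambda')$. This is a special case of the PRV theorem [Ku, M].

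For $i=0,1$ and $c\ge2$, the product of simple reflections $s_{c-1}\cdots s_2s_i$ sends $\Lambda'_c-\Lambda_i$ to $\Lambda'_{c-1}-\Lambda_{1-i}$, modulo the null root. So $\Lambda'_c-\Lambda_0$ is conjugate to $\Lambda_{c\bmod2}$, and (L3) gives
$$V(\Lambda'_c)\subset V(\Lambda_0)\otimes V(\Lambda_{c\bmod2}).\tag{11}$$

Fix $c$, and write $\Omega=\Omega(c)=\bigoplus_{n\ge0}\Omega_n$. Thus $\Omega_0=\mathbb Cw$ and $Z_{-j}\Omega_n\subset\Omega_{n+j}$.

### 4.2 An involution

Let $\tau$ be conjugation by the diagonal matrix with $-1$ in position $\ell+1$ and $1$ elsewhere. It acts as $-1$ on the root spaces in the orbit of $\beta$. It acts as $1$ on $\mathfrak a$ and on all other root spaces.

Hence $\tau$ commutes with $\nu$ and induces a graded involution of $\mathfrak g$. The orbit of $\beta$ is free, so the $(-1)$-eigenspace of $\tau$ in degree $j$ is the line $\mathbb CX_j$.

The lines $\mathbb Ce_i$ are the weight spaces of $\mathfrak g_0$ in $\mathfrak g_1$, and similarly for the $\mathbb Cf_i$ in $\mathfrak g_{-1}$. So $\tau$ permutes these lines, and the coroots, according to a diagram automorphism. This automorphism is nontrivial because $\tau X_0=-X_0$. It is therefore the exchange of nodes 0 and 1, and
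$$X_0=\kappa(\alpha_0^\vee-\alpha_1^\vee)\quad\text{for some }\kappa\ne0.\tag{12}$$

**Lemma 7.** The vectors $Z[\lambda]w$, with $\lambda$ an arbitrary finite sequence of integers, span $\Omega$.

*Proof.* Let $\mathfrak m=\bigoplus_j\mathbb CX_j$. Since $\mathfrak m$ is the $(-1)$-eigenspace of an involution, $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal. By (12) it contains $e_0$. Since the Dynkin diagram is connected, it contains all Chevalley generators. So the $X_j$ generate $\mathfrak g$.

Let $W\subset\Omega$ be the span in question. The space $U(\mathfrak s_-)W$ is stable under $\mathfrak s$ and the $Z_j$. By (10) it is stable under the $X_j$, so it is the whole module. Now (L1) gives $W=\Omega$. ∎

**Lemma 8.** We have $Z_{-j}w=0$ for $j<c$, and $Z_cZ_{-c}w$ is a nonzero multiple of $w$.

*Proof.* By (10), for $v\in\Omega$,
$$Z_{-j}v\in X_{-j}v+\sum_{i<j}U(\mathfrak s_-)X_{-i}v.$$
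So it suffices to prove both claims with $X$ in place of $Z$. For $c=0$ they follow from (12). Let $c\ge1$. Then $X_{-j}w=0$ for $j\le0$, using (12) when $j=0$.

For $1\le j\le c$, the sum $\gamma=\alpha_1+\dots+\alpha_j$ is a real root. Let $(e,\gamma^\vee,f)$ be an $\mathfrak{sl}_2$-triple for it. Then $\tau e$ and $\tau f$ are root vectors for $\pm(\gamma-\alpha_1+\alpha_0)$. So $X_j$ and $X_{-j}$ are nonzero multiples of $e-\tau e$ and $f-\tau f$, respectively.

If $j<c$, then $f_0,\dots,f_j$ annihilate $w$, so $X_{-j}w=0$.

Let $j=c$. Since $\alpha_1-\alpha_0$ is not a root,
$$(e-\tau e)(f-\tau f)w=\Lambda'_c(\gamma^\vee+\tau\gamma^\vee)\,w.$$
The scalar is positive, because $\alpha_c^\vee$ occurs in $\gamma^\vee$ with positive coefficient. ∎

### 4.3 Quadratic and cubic relations

By (L2) and (12), $Z(z)$ acts on $V(\Lambda_i)$ as the scalar $(-1)^i\kappa$, for $i=0,1$. Equation (10) with $k=1$ then determines $X(z)$ on both factors in (11). On the tensor product we obtain
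$$Z(z)=\kappa\big(E(z)+(-1)^cE(-z)\big),\qquad E(z)=\exp\Big(\sum_j\frac{b_{-j}z^j}j\Big)\exp\Big(-\sum_j\frac{b_jz^{-j}}j\Big),$$
where $b_j=\frac12(a_j\otimes1-1\otimes a_j)$.

In particular, $Z_j=0$ unless $j\equiv c\pmod2$. From now on, all sequences $\lambda$ have entries of this parity.

Since $[b_j,b_{-j}]=j\rho_j/2$, normal ordering gives
$$E(z_2)E(z_1)=\left(\frac{(1-u)(1-u^h)}{(1+u)(1+u^h)}\right)^{1/2}{:}E(z_1)E(z_2){:}\,,\qquad u=z_1/z_2 .$$
Also ${:}E(z)E(-z){:}=1$. Put
$$g(u)=\big((1-u^2)(1-u^{2h})\big)^{1/2}\in1+u^2\mathbb C[[u^2]]$$
and
$$\mathcal A_N=\prod_{i<j}z_j^{2\ell}g(z_i/z_j)\cdot Z(z_N)\cdots Z(z_1).$$
Since $g$ is even and $2\ell=h+1$, we obtain, with $y_i=\delta_iz_i$,
$$\mathcal A_N=\kappa^N\sum_{\delta\in\{\pm1\}^N}(\delta_1\cdots\delta_N)^c\prod_{i<j}(y_j-y_i)(y_j^h-y_i^h)\;{:}E(y_1)\cdots E(y_N){:}\,.\tag{13}$$

Write $\lambda'\prec\lambda$ if $|\lambda'|=|\lambda|$ and one of the following holds:

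- $\lambda'$ is shorter than $\lambda$ by a positive even number;
- $\lambda'$ has the same length as $\lambda$ and is lexicographically smaller.

**Lemma 9.** Let $v\in\Omega_n$, and let $\lambda$ have length $N\in\{2,3\}$. Suppose that $Z[\lambda]v$ is not in the span of the $Z[\lambda']v$ with $\lambda'\prec\lambda$. If $N=2$, then $\lambda_2\ge\lambda_1-(2\ell-4)$. If $N=3$, then $\lambda_3\ge\lambda_1+2$.

*Proof.* Choose a linear functional $\xi$ on $\Omega$, vanishing on the components of degree other than $n+|\lambda|$, such that $\xi(Z[\lambda]v)\ne0$ and $\xi(Z[\lambda']v)=0$ for all $\lambda'\prec\lambda$.

By (13), $C=\xi(\mathcal A_Nv)$ is a homogeneous symmetric Laurent *polynomial* in $z_1,\dots,z_N$. All its exponents are congruent to $c$ modulo 2.

*Step 1: divisibility.* Set $z_1=\pm z_2$ in (13). Only the terms with $y_1=-y_2$ survive.

For $N=2$, the result is a constant times $z_1^{2\ell}\,\mathrm{id}$. For $N=3$, it is a constant times
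$$z_1^{2\ell}(z_3^2-z_1^2)(z_3^{2h}-z_1^{2h})Z(z_3).$$
The functional $\xi$ kills $Z[\lambda']v$ for every $\lambda'$ of length $N-2$. So $C$ vanishes at $z_1=\pm z_2$. By symmetry,
$$B=C\Big/\prod_{i<j}(z_j^2-z_i^2)$$
is a homogeneous antisymmetric Laurent polynomial. Its exponents are again congruent to $c$ modulo 2.

*Step 2: the least exponent.* Up to a monomial factor, $\xi(Z(z_N)\cdots Z(z_1)v)$ is a power series in the ratios $z_i/z_{i+1}$. Its lexicographically least exponent is $\lambda$.

Multiplication by $z_i/z_j$ with $i<j$ raises exponents lexicographically. Hence the least exponent of $B$ is $\mu$, where
$$\mu_i=\lambda_i+(2\ell-2)(i-1).$$
By antisymmetry, $\mu_1<\dots<\mu_N$, and every entry of every exponent of $B$ is at least $\mu_1$.

For $N=2$, parity gives $\mu_2\ge\mu_1+2$, which is the claim.

*Step 3: the case $N=3$.* Let $z_1,z_2,z_3$ be $2h$-th roots of unity. If two of their squares agree, then $B=0$ by antisymmetry and parity.

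Otherwise the denominator of $B$ is nonzero. In each term of (13), two of the three numbers $y_i^h\in\{\pm1\}$ agree. So $C=0$, and again $B=0$.

Thus $B$ vanishes on all triples of $2h$-th roots of unity. By finite Fourier inversion, its coefficients sum to zero over each class of exponents in $(\mathbb Z/2h\mathbb Z)^3$.

So $B$ has an exponent $\mu'\ne\mu$ with $\mu'\equiv\mu\pmod{2h}$. Since $|\mu'|=|\mu|$, we have $\mu'_i\le\mu_i-2h$ for some $i$. Therefore
$$\mu_1\le\mu'_i\le\mu_3-2h .$$
This gives $\lambda_3-\lambda_1\ge2h-(4\ell-4)=2$. ∎

### 4.4 Proofs of Theorems 2 and 3

**Lemma 10.** If $\lambda$ is not admissible, then $Z[\lambda]w$ lies in the span of the $Z[\lambda']w$ with $\lambda'\prec\lambda$.

*Proof.* Replacing a block of consecutive entries by a $\prec$-smaller block makes the whole sequence $\prec$-smaller.

Suppose that one of the last two conditions in (2) fails at position $i$. Apply Lemma 9 to the offending block, with $v=Z[\lambda_1,\dots,\lambda_{i-1}]w$.

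If $\lambda_1<c$, then $Z[\lambda]w=0$ by Lemma 8.

It remains to treat $Z[\lambda_1,\lambda_2]w$ with $\lambda_1\ge c$ and $\lambda_2\le-c$. If $\lambda_1=c$, this vector has degree at most 0. It is zero if the degree is negative, and a multiple of $w$ otherwise.

Let $\lambda_1>c$, and put $v=Z_{-c}w\in\Omega_c$. By Lemma 8, $Z[\lambda_1,\lambda_2]w$ is a multiple of $Z[-c,\lambda_1,\lambda_2]v$. Since $\lambda_2<-c+2$, Lemma 9 expresses the latter through three kinds of vectors:

- $Z[\lambda'_0,\lambda'_1,\lambda'_2]v$ with $\lambda'_0<-c$. These vanish for degree reasons.
- $Z[-c,\lambda'_1,\lambda'_2]v$ with $(\lambda'_1,\lambda'_2)\prec(\lambda_1,\lambda_2)$. These are multiples of $Z[\lambda'_1,\lambda'_2]w$.
- $Z[\lambda_1+\lambda_2-c]v=Z[c,\lambda_1+\lambda_2-c]w$. This pair is $\prec(\lambda_1,\lambda_2)$, because $c<\lambda_1$. ∎

*Proof of Theorem 2.* If $Z[\lambda]w\ne0$, then all partial sums of $\lambda$ are nonnegative. The lexicographic order on sequences of a given length agrees with that on their vectors of partial sums. Hence $\prec$ is well-founded on such sequences.

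By Lemma 10 and induction, we obtain:

(∗) Every $Z[\lambda]w$ is a linear combination of admissible monomials whose lengths are at most that of $\lambda$ and of the same parity.

By Lemma 7, the admissible monomials therefore span $\Omega$. For $c\ge1$, equation (6) shows that their number in each degree $n$ equals $\dim\Omega_n$. So they form a basis.

For $c=0$, equation (12) gives $Z_0w=2\kappa w$, so the monomials of even length span $\Omega$. By (∗), so do the admissible monomials of even length. Their generating function is $\chi_0$, as shown after (6), so they form a basis. ∎

*Proof of Theorem 3.* By (∗) and Theorem 2, the admissible monomials of degree $n$ and length at most $N$ form a basis of $\Omega_n^{\le N}$. Thus $\chi_c(x)=F_c(x)$. Both formulas for $F_c(x)$ were proved in §3. ∎
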